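\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}

\begin{document}

\title{Fewer than $5.8^n$ downsets in a tangled grid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tangled grids are the posets that Palmer and P\'alv\"olgyi introduced in order to count stable matchings. We lower their bound on the number of downsets of an $n\times n$ tangled grid from $11.11^n$ to $5.8^n$; the known lower bound is $\Omega(4.17^n)$. This follows from a Bregman-type product inequality for posets with two orthogonal chain partitions.
\end{abstract}

\section{Introduction}

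An $n\times n$ \emph{tangled grid} is a poset that has one partition into $n$ \emph{m-chains} and another into $n$ \emph{w-chains}, where every m-chain has exactly one element in common with every w-chain. Let $TG(n)$ be the largest number of downsets of such a poset. The product of two $n$-element chains is a tangled grid with $\binom{2n}{n}$ downsets, but in general the chains may cross each other in very different orders.

These posets come from Knuth's question \cite{Knuth} about the maximum number $SM(n)$ of stable matchings between $n$ jobs and $n$ applicants. Irving and Leather \cite{IL} identified the stable matchings of an instance with the downsets of its rotation poset. Their construction, extended by Thurber \cite{Th}, gives $SM(n)\ge 2.28^n/\mathrm{poly}(n)$. The first exponential upper bound is due to Karlin, Oveis Gharan and Weber \cite{KGW}. Palmer and P\'alv\"olgyi \cite{PP} embedded every rotation poset into a tangled grid, proved
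\[
SM(n)\le TG(n)\le 11.11^n,
\]
and put forward the growth of $TG(n)$ as a problem in its own right. They also reported an example of Clay Thomas with $\Omega(4.17^n)$ downsets, which refuted P\'alv\"olgyi's conjecture that the base is $4$.

The later work known to us concerns $SM(n)$. A refinement in \cite{PP} gave the base $3.55$, which is corrected to $4.01$ in \cite{KWY}. Xu \cite{Xu} obtained $3.3248$, and Kawarabayashi, Wada and Yoneda \cite{KWY} obtained $2.999$. These refinements use properties of stable matchings that a general tangled grid does not have. Our main result returns to the general problem.

\begin{thm}\label{thm:main}
For every $n\ge 1$ we have $TG(n)<5.8^n$.
\end{thm}

Thus the ratio between the bases of the upper and lower bounds drops from more than $2.6$ to less than $1.4$. We stress that this falls short of answering Knuth's question. Theorem~\ref{thm:main} does not improve the upper bound for $SM(n)$, and it does not determine the base for $TG(n)$.

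There is a simple way to turn bounds for $SM(n)$ into bounds for $TG(n)$, described in Section~\ref{sec:sm}. Combined with \cite{KWY} it gives $7.47^n$. However, it cannot give a base below $6.29$, whatever the true value of $SM(n)$ is.

Theorem~\ref{thm:main} is a special case of an inequality in which every chain contributes a factor that depends only on its length.

\begin{defi}
A \emph{partial tangled grid} is a finite poset, together with a partition into m-chains and a partition into w-chains, such that an m-chain and a w-chain share at most one element.
\end{defi}

\begin{thm}\label{thm:product}
Put
\begin{equation}\label{eq:delta}
\delta_1=\tfrac12\log 2,\quad \delta_2=0.156,\quad \delta_3=0.087,\quad \delta_4=0.056,\quad \delta_5=0.039,\quad \delta_d=\frac{1.07}{d^2}\ \text{ for } d\ge 6.
\end{equation}
A partial tangled grid has at most
\[
\prod_C \exp\bigl(\delta_1+\dots+\delta_{|C|}\bigr)
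\]
downsets, where $C$ runs over all m-chains and all w-chains. Each factor is less than $2.408$.
\end{thm}

As $2.408^2<5.8$, Theorem~\ref{thm:main} follows. Equality holds in Theorem~\ref{thm:product} when the poset is an antichain.

The proof is by induction. We ask whether some element belongs to the downset, as in \cite{KGW}, but we choose the least element of a chain. Instead of locating a good chain, we sum the resulting inequalities over all chains. This is in the spirit of Schrijver's proof of Bregman's theorem \cite{Sch}. Product bounds of a similar shape appear in the work of Kahn on antichains in graded posets \cite{Kahn} and of Sah, Sawhney, Stoner and Zhao on graph homomorphisms \cite{SSSZ}. Counting the chains that reach below a given element is close to the use of supports of cones in \cite{KWY}. The step that makes the sum useful is Lemma~\ref{lem:main}, which uses both families of chains at once and needs no grading or regularity.

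\medskip
\textbf{Notation.}
Logarithms are natural. We write $Z(P)$ for the number of downsets of $P$, and put $\up e=\{f: f\ge e\}$ and $\dn e=\{f:f\le e\}$. The word \emph{chain} always means a nonempty m-chain or w-chain. Positions on a chain are counted from its least element, which has position $1$. Every subset of a partial tangled grid is again a partial tangled grid, with the induced order and the induced chains.

\medskip
\textbf{Outline of the paper.}
Section~\ref{sec:lemma} contains the main lemma. In Section~\ref{sec:simple} we derive the bound $7.47^n$ mentioned above and give a short independent proof of $TG(n)\le\binom{3n}{n}<6.75^n$. Theorem~\ref{thm:product} is proved in Section~\ref{sec:improved}, with one numerical verification left to Appendix~\ref{app}.

\section{Main Lemma}\label{sec:lemma}

In this section $\delta_1\ge\delta_2\ge\dots>0$ is any non-increasing sequence. The \emph{weight} of a partial tangled grid $P$ is
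\[
\Phi(P)=\sum_C\bigl(\delta_1+\dots+\delta_{|C|}\bigr).
\]
Let $e_C$ be the least element of the chain $C$. The other chain through $e_C$ is the \emph{partner} of $C$ and is denoted by $C'$. Let $k(C)$ be the position of $e_C$ on $C'$. If $k(C)=1$, then $C$ and $C'$ are partners of each other. For a fixed $k$, every chain is the partner of at most one chain $C$ with $k(C)=k$.

The downsets that contain $e_C$ correspond to the downsets of $P\setminus\dn e_C$, and those that avoid it are the downsets of $P\setminus\up e_C$. The weights lost in these two cases are
\[
R_C=\Phi(P)-\Phi(P\setminus\dn e_C),\qquad G_C=\Phi(P)-\Phi(P\setminus\up e_C).
\]
Deleting an element from a chain of length at most $d$ lowers the contribution of that chain by at least $\delta_d$. Hence
\begin{equation}\label{eq:R}
R_C\ge \delta_{|C|}+k(C)\,\delta_{|C'|}.
\end{equation}
For long chains $R_C$ may be tiny, so an induction can only work if $G_C$ is large. An individual $G_C$ need not be large, but we can control the sum. Put
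\[
E(d)=\sum_{i=1}^d 2i\,\delta_i,\qquad c_k=(k-1)(\delta_1-\delta_k).
\]

\begin{example}
In the product of two $2$-element chains, two of the four chains start at the least element. They have $k(C)=1$ and $G_C=4\delta_1+4\delta_2$. The other two have $k(C)=2$ and $G_C=\delta_1+3\delta_2$. The total is $10\delta_1+14\delta_2=4E(2)+2c_2$, so the following lemma holds with equality here.
\end{example}

\begin{lem}\label{lem:main}
Every partial tangled grid satisfies
\[
\sum_C G_C\ \ge\ \sum_C\bigl(E(|C|)+c_{k(C)}\bigr).
\]
\end{lem}

\begin{proof}
For an element $f$, let $i=i(f)$ and $j=j(f)$ be its positions on its m-chain and on its w-chain. The set $\up e_C$ meets every chain in a final segment, so
\[
G_C=\sum_{f\ge e_C}(\delta_i+\delta_j).
\]
The first $i$ elements of the m-chain of $f$ lie on $i$ different w-chains. The first $j$ elements of the w-chain of $f$ lie on $j$ different m-chains. Each of these $i+j$ chains $C$ has $e_C\le f$. Therefore
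\[
\sum_C G_C\ \ge\ \sum_f (i+j)(\delta_i+\delta_j)\ =\ \sum_f\bigl(2i\,\delta_i+2j\,\delta_j\bigr)+\sum_f (j-i)(\delta_i-\delta_j).
\]
The first sum on the right equals $\sum_C E(|C|)$. All terms of the second sum are non-negative because $\delta$ is non-increasing. The term of $f=e_C$ is $c_{k(C)}$. Finally, $c_1=0$, and the elements $e_C$ with $k(C)\ge2$ are distinct.
\end{proof}

\section{Simple bounds for $TG(n)$}\label{sec:simple}

The two bounds in this section are given for comparison and are not used later.

\subsection{From downsets back to stable matchings}\label{sec:sm}

\begin{prop}\label{prop:sm}
With $SM(0)=1$, we have $TG(n)\le\sum_{k=0}^n\binom nk^2 SM(k)$.
\end{prop}

\begin{proof}
A downset is determined by the antichain of its maximal elements. An antichain of size $k$ is a perfect matching between $k$ m-chains and $k$ w-chains. Fix these $2k$ chains. Let each m-chain prefer the w-chains that it meets lower, and let each w-chain prefer the m-chains that it meets higher. The common element of an unstable pair would lie below one element of the antichain and above another, which is impossible. So the matching is stable.
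\end{proof}

If $SM(k)\le c^k$ for all $k$, the sum is at most $(1+\sqrt c)^{2n}$, and $c=2.999$ gives $TG(n)<7.47^n$. On the other hand, the lower bound for $SM(k)$ shows that the sum is at least $(1+\sqrt{2.28})^{2n}/\mathrm{poly}(n)$. This exceeds $6.29^n$ for large $n$.

\subsection{A binomial bound}

\begin{prop}
$TG(n)\le\binom{3n}{n}<6.75^n$.
\end{prop}

\begin{proof}
Let $P$ be a partial tangled grid with $k\ge1$ m-chains and at most $n$ w-chains. For a downset $D$ and an m-chain $C$, let $X_C(D)$ be the number of downsets that agree with $D$ outside $C$. Then $\sum_D 1/X_C(D)\le Z(P\setminus C)$.

Suppose that $f\in C\setminus D$ belongs to one of these downsets. No other element of the w-chain of $f$ is on $C$, so $f$ is the least element of its w-chain outside $D$. Similarly, if $f\in C\cap D$ is missing from one of these downsets, then $f$ is the largest element of its w-chain in $D$. At most $2n$ elements of $P$ are of these two kinds. Hence $\sum_C X_C(D)\le k+2n$, and by convexity $\sum_C 1/X_C(D)\ge k^2/(k+2n)$.

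Summing over $D$, we find an m-chain $C$ with $Z(P)\le\frac{k+2n}{k}\,Z(P\setminus C)$. By induction on $k$ we get $Z(P)\le\binom{k+2n}{k}$.
\end{proof}

\section{Improved bound for $TG(n)$}\label{sec:improved}

From now on $\delta$ is the decreasing sequence \eqref{eq:delta}. Theorem~\ref{thm:product} asserts that $Z(P)\le e^{\Phi(P)}$. Suppose that this fails, and let $P$ be a counterexample with as few elements as possible. Then $P$ is nonempty, and every proper subset $Q$ of $P$ satisfies
\begin{equation}\label{eq:min}
\frac{Z(Q)}{Z(P)}<e^{\Phi(Q)-\Phi(P)}.
\end{equation}
We will derive upper bounds for the numbers $G_C$ that contradict Lemma~\ref{lem:main}.

\subsection{Properties of a smallest counterexample}

Let $D$ be a uniformly random downset of $P$, and put
\[
p_C=Pr[e_C\notin D],\qquad r_C=1-e^{-R_C}.
\]

\begin{claim}\label{cl:basic}
Every chain satisfies $0<r_C<p_C<e^{-G_C}$. If $k(C)=2$, then also
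\[
\sqrt2\,(p_C-p_{C'})<e^{-G_C}\qquad\text{and}\qquad R_C\ge R_{C'}+\delta_{|C|}+\delta_{|C'|}.
\]
\end{claim}

\begin{proof}
The first statement is \eqref{eq:min} for $Q=P\setminus\dn e_C$ and for $Q=P\setminus\up e_C$.

Let $k(C)=2$, so that $e_{C'}$ and $e_C$ are the first two elements of $C'$. Then
\[
p_C-p_{C'}=Pr[e_{C'}\in D,\ e_C\notin D]=Z(Q)/Z(P),\qquad\text{where } Q=P\setminus(\dn e_{C'}\cup\up e_C).
\]
The chain $C'$ has one element in $P\setminus\up e_C$ and none in $Q$. Thus $\Phi(Q)\le\Phi(P)-G_C-\delta_1$, and we can apply \eqref{eq:min} with $e^{\delta_1}=\sqrt2$. The last inequality holds because $\dn e_C$ contains $\dn e_{C'}$ and also the further element $e_C$, which lies on both $C$ and $C'$.
\end{proof}

Define the decreasing convex function $N(x)=-\log(1-e^{-x})$ for $x>0$, and let $\sigma_C=\log(p_C/r_C)>0$. By Claim~\ref{cl:basic},
\begin{equation}\label{eq:G}
G_C<N(R_C)-\sigma_C.
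\end{equation}
We would like to replace $N(R_C)$ by $N(2\delta_{|C|})$. The difficulty is that a short chain can have a much longer partner. The resulting loss will be covered by the term $c_{k(C)}$ and, when $k(C)$ is $2$ or $3$, by a small charge to the partner. For a partner of length $d$ the charges are
\begin{align*}
s_2(d)&=\max\bigl\{0,\ \delta_2-\log(1+\tau_d)\bigr\},\qquad\text{where }\ \tau_d=\min\bigl\{\tfrac15,\ (1+\sqrt2)(1-e^{-\delta_d})\bigr\},\\
s_3(d)&=\max\Bigl\{0,\ 2\delta_3-\log\Bigl(1+\sqrt{1-e^{-6\delta_d}}\Bigr)\Bigr\}.
\end{align*}

\begin{claim}\label{cl:easy}
\begin{enumerate}
\item If $k(C)=1$, then $N(R_C)+N(R_{C'})\le N(2\delta_{|C|})+N(2\delta_{|C'|})$.
\item If $k(C)=3$, then $N(R_C)\le N(2\delta_{|C|})+c_3+s_3(|C'|)$.
\item If $k(C)\ge4$, then $N(R_C)\le N(2\delta_{|C|})+c_{k(C)}$.
\end{enumerate}
\end{claim}

\begin{proof}
Write $a=\delta_{|C|}$, $u=\delta_{|C'|}$ and $q=e^{-a}$. If $k(C)=1$, then $R_C=R_{C'}\ge a+u$ by \eqref{eq:R}, and the first statement follows from the convexity of $N$.

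If $k(C)=3$, put $v=e^{-3u}$ and $m=2/(1+\sqrt{1-v^2})$. The quadratic $q^2-mvq+m-1$ has discriminant zero, so $1-q^2\le m(1-qv)$. By \eqref{eq:R},
\[
N(R_C)-N(2a)\le\log\frac{1-q^2}{1-qv}\le\log2-\log\Bigl(1+\sqrt{1-e^{-6u}}\Bigr).
\]
This is at most $c_3+s_3(|C'|)$, since $\log 2=c_3+2\delta_3$.

If $k(C)\ge4$, then $N(R_C)-N(2a)\le N(a)-N(2a)=\log(1+q)<\log 2$. On the other hand, $c_{k(C)}\ge c_4>0.87$.
\end{proof}

When $k(C)=2$, we use both upper bounds for $G_C$ from Claim~\ref{cl:basic}.

\begin{claim}\label{cl:two}
If $k(C)=2$, then $G_C<N(2\delta_{|C|})+c_2+s_2(|C'|)-\sigma_C+\sigma_{C'}$.
\end{claim}

\begin{proof}
Let $M(x,y)=\max\{x,\sqrt2\,(x-y)\}$ and $\kappa=1-1/\sqrt2$. Claim~\ref{cl:basic} says that $e^{-G_C}>M(p_C,p_{C'})$. We first show that
\begin{equation}\label{eq:ptor}
M(p_C,p_{C'})\ge e^{\sigma_C-\sigma_{C'}}M(r_C,r_{C'}).
\end{equation}
Put $\lambda=e^{\sigma_{C'}}>1$ and $\theta=r_{C'}/r_C$. Then $p_{C'}/p_C\le\lambda\theta$. As $M$ is homogeneous and non-increasing in its second argument, it is enough to check that
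\[
\lambda\, M(1,\lambda\theta)\ge M(1,\theta).
\]
This is clear if $\lambda\ge\sqrt2$, and also if $\theta\ge\kappa$, in which case $M(1,\theta)=1$. Otherwise $(\lambda+1)\theta<1$, and
\[
\lambda(1-\lambda\theta)-(1-\theta)=(\lambda-1)\bigl(1-(\lambda+1)\theta\bigr)\ge0.
\]
This proves \eqref{eq:ptor}.

Now write $a=\delta_{|C|}$, $u=\delta_{|C'|}$, $q=e^{-a}$ and $v=e^{-a-u}$. The last inequality of Claim~\ref{cl:basic} gives $1-r_C\le v(1-r_{C'})$. Hence
\[
1-v\le r_C-vr_{C'}=(1-v)r_C+v(r_C-r_{C'})\le(1-\kappa v)\,M(r_C,r_{C'}).
\]
Together with \eqref{eq:ptor}, this yields
\[
G_C+\sigma_C-\sigma_{C'}-N(2a)<\log F,\qquad\text{where }\ 
F=\frac{(1-q^2)(1-\kappa v)}{1-v}=\kappa(1-q^2)+\frac{1-q^2}{\sqrt2\,(1-v)}.
\]
Let $\tau=\tau_{|C'|}$. Since $a\le\delta_1$, we have $q/(1-q)\ge1+\sqrt2$, and so
\[
1-v=(1-q)+q(1-e^{-u})\ge(1-q)(1+\tau).
\]
Therefore
\[
F\le\kappa(1-q^2)+\frac{1+q}{\sqrt2\,(1+\tau)}.
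\]
The right-hand side is increasing for $q\in[0,1]$, because $2\kappa<0.586<1/(1.2\sqrt2)$ and $\tau\le\frac15$. Its value at $q=1$ is $\sqrt2/(1+\tau)$. Thus
\[
\log F\le\delta_1-\log(1+\tau)=c_2+\delta_2-\log(1+\tau)\le c_2+s_2(|C'|).\qedhere
\]
\end{proof}

\subsection{Final calculations}

The sequence \eqref{eq:delta} was chosen to satisfy the following inequality, which is checked in Appendix~\ref{app}.

\begin{claim}\label{cl:num}
For every $d\ge1$ we have $N(2\delta_d)+s_2(d)+s_3(d)\le E(d)$.
\end{claim}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
We add up the bounds for $G_C$ over all chains. For the chains with $k(C)=2$ we use Claim~\ref{cl:two}. For the others we use \eqref{eq:G} and Claim~\ref{cl:easy}, taking the chains with $k(C)=1$ in pairs.

A chain $B$ is the partner of at most one chain with $k(C)=2$ and of at most one with $k(C)=3$. Hence each of $s_2(|B|)$, $s_3(|B|)$ and $+\sigma_B$ occurs at most once in the total, while $-\sigma_B$ occurs exactly once. The terms involving $\sigma$ therefore have a non-positive sum, and
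\[
\sum_C G_C<\sum_C\Bigl(N(2\delta_{|C|})+s_2(|C|)+s_3(|C|)+c_{k(C)}\Bigr)\le\sum_C\bigl(E(|C|)+c_{k(C)}\bigr)
\]
by Claim~\ref{cl:num}. This contradicts Lemma~\ref{lem:main}, so there is no counterexample. Finally,
\[
\sum_{d\ge1}\delta_d=\tfrac12\log2+0.338+1.07\sum_{d\ge6}\frac1{d^2}<0.68458+0.19402=0.8786,
\]
and $e^{0.8786}<2.408$.
\end{proof}

\section{Concluding remarks}

The division into m-chains and w-chains was used only to see that the $i+j$ chains in the proof of Lemma~\ref{lem:main} are distinct. So Theorem~\ref{thm:product} remains true for any family of chains in which every element lies on exactly two members, any two members share at most one element, and no three members intersect pairwise.

It is tempting to apply this statement to a rotation poset, using only the $n$ chains of the jobs, since that would give $2.408^n$ stable matchings. The hypothesis fails, however. Two jobs can take part in many rotations together, and they do so in the Irving--Leather instances. Our argument therefore gives no such bound for $SM(n)$.

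We do not expect $5.8$ to be the true base. The weight $\Phi$ depends only on the lengths of the chains, so it is the same for all $n\times n$ tangled grids. A weight that also records the order in which the chains cross might come closer to the lower bound.

\appendix
\section{Proof of Claim~\ref{cl:num}}\label{app}

Recall that $s_2(d)\le\delta_2=0.156$ and $2\delta_3=0.174$. If $d\le13$, then $\delta_d>0.0063$, so $\sqrt{1-e^{-6\delta_d}}>0.192$. As $\log1.192>0.174$, we get $s_3(d)=0$ in this range.

For $d=1$ we have $s_2(1)=0$ and $N(2\delta_1)=\log2=E(1)$. The cases $2\le d\le5$ are given in Table~\ref{tab}.

\begin{table}[h]
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
$d$ & 2 & 3 & 4 & 5\\ \hline
upper bound for $N(2\delta_d)$ & 1.3168 & 1.8345 & 2.2448 & 2.5898\\ \hline
upper bound for $s_2(d)$ & 0 & 0 & 0.033 & 0.068\\ \hline
lower bound for $E(d)$ & 1.3171 & 1.8391 & 2.2871 & 2.6771\\ \hline
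\end{tabular}
\caption{The small cases of Claim~\ref{cl:num}.}\label{tab}
\end{center}
\end{table}

Let $d\ge6$. The harmonic numbers satisfy $H_d>\log(d+\frac12)+\gamma$, where $\gamma$ is Euler's constant, and $H_5-\gamma<1.7062$. Hence
\[
E(d)=E(5)+2.14\,(H_d-H_5)>2.14\log\bigl(d+\tfrac12\bigr)-0.9742.
\]
From $1-e^{-2x}\ge2xe^{-x}$ we get
\[
N(2\delta_d)\le\delta_d-\log(2\delta_d)<2\log d-0.7608+\frac{1.07}{d^2}.
\]
For $d\ge6$ we also have
\[
2.14\log\Bigl(1+\frac1{2d}\Bigr)-\frac{1.07}{d^2}\ge\frac{1.07}{d}-\frac{1.3375}{d^2}\ge\frac{0.84}{d}.
\]
Combining these estimates,
\begin{equation}\label{eq:margin}
E(d)-N(2\delta_d)>0.14\log d+\frac{0.84}{d}-0.2134.
\end{equation}
For $b>0$, the minimum of $0.14\log x+b/x$ over $x>0$ is $0.14\,(1+\log(b/0.14))$. With $b=0.84$, this shows that the right-hand side of \eqref{eq:margin} exceeds $0.177>s_2(d)$. This settles $6\le d\le13$.

Let $d\ge14$ and $x=6\delta_d=6.42/d^2<0.033$. Then $\sqrt{1-e^{-x}}\ge\sqrt{x(1-x/2)}>2.5/d$, and $\log(1+2.5/d)>2.2/d$. Since $0.174-2.2/d>0$, it follows that $s_3(d)\le0.174-2.2/d$. By \eqref{eq:margin} and the same minimum with $b=3.04$,
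\[
E(d)-N(2\delta_d)-s_2(d)-s_3(d)>0.14\log d+\frac{3.04}{d}-0.5434>0.570-0.5434>0.
\]
This completes the proof. \qed

\end{document}
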